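\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\def\co{\colon\thinspace}
\def\g{\gamma}
\def\l{\lambda}
\def\d{\partial}

\begin{document}

\title[Complete surfaces with a lower curvature bound]
{\bf The homeomorphism type of the space of complete surfaces with a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every integer $k\ge 0$ the space of complete nonnegatively curved metrics on the plane, with the $C^k$ topology, is homeomorphic to $\Sigma^\omega$, the countable power of the linear span of the Hilbert cube. These are the exponents left open by Belegradek--Hu and Banakh--Belegradek. More generally, on any connected surface and for any $\g\in[0,\infty]$, the $C^\g$ space of complete metrics with a given lower curvature bound, if nonempty, is homeomorphic to $\Sigma^\omega$ for finite $\g$, and to the Hilbert space for $\g=\infty$. For negative bounds and $\g\ge1$ this holds in all dimensions. The main step is a continuous smoothing of metrics, obtained by mollifying the conformal factor together with the uniformizing map.
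\end{abstract}
\maketitle

\section{Introduction}

In this paper manifolds are connected and have no boundary, and metrics are $C^\infty$. For $\g\in[0,\infty]$ the {\it $C^\g$ topology\,} is that of $C^\g$ convergence on compact sets, with H\"older norms when $\g$ is finite and not an integer. We write $\RR^\g(M)$ for the space of complete metrics on $M$ with this topology, and $\RR^\g_{\ge\l}(M)$, $\RR^\g_{>\l}(M)$ for its subspaces of metrics with sectional curvature $\ge\l$, $>\l$. Let $\Sigma$ be the linear span of the standard Hilbert cube in the separable Hilbert space $\ell^2$, let $\Sigma^\omega$ be its countable power, and set
\[
\Omega_\infty=\ell^2,\qquad \Omega_\g=\Sigma^\omega\quad\text{for }\g<\infty .
\]

Belegradek and Hu~\cite{BH} proved that $\RR^\infty_{\ge0}(\R^2)$ is homeomorphic to $\ell^2$. For finite $k$ they showed that no finite dimensional subset separates $\RR^k_{\ge0}(\R^2)$. Banakh and Belegradek~\cite[Theorems 1.1--1.3]{BB} then established the following.
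\begin{itemize}
\item $\RR^\g(M)$ is homeomorphic to $\Omega_\g$ for every $\g$ and every $M$ of positive dimension.
\item If $\g$ is infinite or {\it not an integer}, then $\RR^\g_{\ge\l}(M)$ and $\RR^\g_{>\l}(M)$ are homeomorphic to $\Omega_\g$ when $M$ is $S^2$ or $RP^2$, and when $M=\R^2$ and $\l=0$.
\end{itemize}
This leaves out the $C^0, C^1, C^2,\dots$ topologies, and our first result settles them.

\begin{thm}\label{thm: plane}
$\RR^k_{\ge0}(\R^2)$ is homeomorphic to $\Sigma^\omega$ for every integer $k\ge0$.
\end{thm}

As pointed out in~\cite{BB}, the method used there also does not cover the plane with $\l<0$, or closed surfaces of nonpositive Euler characteristic. It turns out that no restriction on the surface, the bound, or the exponent is needed.

\begin{thm}\label{thm: surfaces}
Let $M$ be any surface, $\l\in\R$, and $\g\in[0,\infty]$. Then each of the spaces $\RR^\g_{\ge\l}(M)$, $\RR^\g_{>\l}(M)$ is either empty or homeomorphic to $\Omega_\g$.
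\end{thm}

Here $M$ may be nonorientable or of infinite type. Part of the argument works in any dimension.

\begin{thm}\label{thm: negative}
If $\dim M\ge2$, $\l<0$, and $\g\in[1,\infty]$, then $\RR^\g_{\ge\l}(M)$ and $\RR^\g_{>\l}(M)$ are homeomorphic to $\Omega_\g$.
\end{thm}

In dimensions $\ge3$ we do not determine the homeomorphism type when $\l\ge0$ or $\g<1$.

We abbreviate absolute retract and absolute neighborhood retract to AR and ANR; an AR is the same as a contractible ANR. In~\cite{BH} metrics are deformed to each other outside a given countable set, and one can now say more.

\begin{cor}\label{cor: complement}
In any nonempty space from Theorems~\textup{\ref{thm: plane}--\ref{thm: negative}} the complement of a $\sigma$-compact subset is an AR, and in particular is contractible.
\end{cor}

Let us explain the difficulty with integer exponents. By Blanc--Fiala~\cite{BF} a complete nonnegatively curved plane $(\R^2,g)$ admits a diffeomorphism $\psi\co\C\to\R^2$ with $\psi^*g=e^{-2u}g_0$, where $g_0$ is the Euclidean metric and $u$ is subharmonic. According to~\cite[Theorem 1.1]{BH}, for a smooth subharmonic $u$
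\begin{equation}\label{form: complete}
e^{-2u}g_0\ \text{ is complete if and only if }\ \lim_{r\to\infty}\frac{\max_{|z|=r}u(z)}{\log r}\le1 .
\end{equation}
The proof in~\cite{BB} identifies the space of metrics with the space of normalized pairs $(u,\psi)$ in the $C^\g\times C^{\g+1}$ topology. This relies on Schauder estimates, which fail for integer $\g$; see Remark~\ref{rmk: discontinuity}.

We do not attempt to make $u$ and $\psi$ continuous in these topologies. Instead we mollify both at the same scale in the isothermal coordinate. Mollifying $u$, a classical device in the theory of surfaces of bounded curvature~\cite{Res}, preserves subharmonicity and (\ref{form: complete}). The point is that the errors in $u$ and $\psi$ cancel in the resulting metric. For $k\ge1$ this follows from a commutator estimate of the kind used in~\cite{CET, CDS}, and for $k=0$ from a blow-up argument. This shows that the space of metrics is an AR. To identify it we split off a factor $\Omega_\g$ by reparametrizing curves by arclength, which loses no derivatives.

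Uniformization of families of metrics is discussed in Section~\ref{sec: unif}, and the smoothing is constructed in Section~\ref{sec: smoothing}. Section~\ref{sec: top} contains the topological lemmas, and Section~\ref{sec: negative} the tools for negative bounds. The results stated above are proved in Section~\ref{sec: proofs}.

\section{Beltrami equation: uniformization in families}\label{sec: unif}

Convergence of maps and tensors is always understood on compact sets. For smooth maps, the composite $f\circ\phi$ varies continuously in $C^\g$ if $f$ varies in $C^\g$ and $\phi$ in $C^{\max(\g,1)}$, and inversion is $C^\g$ continuous for $\g\ge1$. We often use the following consequence of partitions of unity.
\begin{itemize}
\item[$(*)$] Let $Z$ be metrizable. Suppose that a property of pairs $(z,t)\in Z\times(0,1]$ holds for $(z_i,t_i)$ with large $i$ whenever $z_i$ converges and $t_i\to0$. Then there is a continuous $\delta\co Z\to(0,1]$ such that the property holds for $0<t\le\delta(z)$.
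\end{itemize}

Let $M$ be a surface, and let $g_p$, $p\in P$, be a $C^\g$ continuous family of metrics on $M$, where $P$ is metrizable. For $\kappa\in\{-1,0,1\}$ let $(\X,h)$ be the complete simply-connected surface of curvature $\kappa$. A {\it continuous uniformization\,} of the family is a presentation $g_p=e^{-2u_p}h_p$ in which the $h_p$ are complete of the same constant curvature $\kappa$, and the following holds. Whenever $p_i\to p$, there are Riemannian coverings
\[
\psi\co\X\to(M,h_p),\qquad \psi_i=\psi\circ f_i\co\X\to(M,h_{p_i}),
\]
where $f_i$ are orientation-preserving diffeomorphisms of $\X$ that converge to the identity in $C^0$. Then also $f_i^{-1}\to\id$ in $C^0$. We keep this notation, and set
\[
v=u_p\circ\psi,\qquad v_i=u_{p_i}\circ\psi_i,\qquad\text{so that}\qquad \psi_i^*g_{p_i}=e^{-2v_i}h .
\]

Recall from~\cite[II.5]{LV} that a sequence of $K$-quasiconformal embeddings of a domain into $\C$, whose values at two given points have distinct limits, subconverges to a $K$-quasiconformal embedding. The limit is conformal if the complex dilatations tend to zero locally uniformly. The same holds for self-homeomorphisms of $S^2$ fixing three points, and, by Mori's theorem, for self-homeomorphisms of the unit disk fixing $0$; in these two cases the limit is again a self-homeomorphism.

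\begin{lem}\label{lem: unif}
A continuous uniformization exists in each of the following cases.
\begin{itemize}
\item[(a)] The universal cover of every $(M,g_p)$ is conformal to $\C$. Here one can arrange that $h_p=g_p$ whenever $g_p$ is complete and flat.
\item[(b)] There is a metric $g_*$ such that, locally in $P$, all $g_p$ agree with $g_*$ outside a fixed compact set.
\end{itemize}
\end{lem}

\begin{proof}
(a) Conformal or anticonformal automorphisms of $\C$ without fixed points are isometries. Hence $g_p$ is conformal to a complete flat metric $h_p$, which is unique up to scale. Fix a smooth closed disk $D\subset M$, and choose the scale so that $g_p$ and $h_p$ give $D$ the same area.

Given $p_i\to p$ and $\psi$, let $\varphi_i\co(\C,\psi^*g_{p_i})\to\C$ be the orientation-preserving conformal diffeomorphism that fixes $0,1$. Its dilatation tends to zero locally uniformly, so any subsequential limit is an injective entire function fixing $0,1$. Thus $\varphi_i\to\id$. Now $\psi^*h_{p_i}=c_i^2\varphi_i^*g_0$ with $c_i>0$. For a lift $\tilde D$ of $D$ the area of $\varphi_i(\tilde D)$ tends to that of $\tilde D$, so $c_i\to1$. Take $f_i=(c_i\varphi_i)^{-1}$.

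(b) Each $g_p$ is bilipschitz to $g_*$, so the conformal type of the universal cover does not depend on $p$. By (a) we may assume that it is the disk or the sphere. If $p_i\to p$, then the dilatation of $g_{p_i}$ relative to $g_p$ tends to zero uniformly on $M$.

For the disk let $h_p$ be the Poincar\'e metric. Define $\varphi_i$ as above, with values in the disk, normalized by $\varphi_i(0)=0$ and $\varphi_i(1/2)>0$. Then $\varphi_i\to\id$, and we take $f_i=\varphi_i^{-1}$.

For $M=S^2$ let $h_p$ be the pullback of the round metric by the orientation-preserving conformal map $(S^2,g_p)\to S^2$ that fixes three chosen points, and argue in the same way.

Let $M=RP^2$. Curvature one metrics in the standard conformal class of $S^2=\d H^3$ correspond to points of $H^3$, and a fixed-point-free conformal involution of $S^2$ is induced by the reflection in a point of $H^3$. So $g_p$ is conformal to a unique metric $h_p$ of curvature one. The maps $\varphi_i$, normalized at three points, converge to $\id$. They conjugate the antipodal map to reflections whose centers converge to the center of the antipodal map. After composing with M\"obius maps that tend to $\id$, the maps $\varphi_i$ commute with the antipodal map, and we take $f_i=\varphi_i^{-1}$.
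\end{proof}

The next lemma is our substitute for elliptic regularity when $\g=0$. Here $J$ denotes the Jacobian.

\begin{lem}\label{lem: jacobian}
Let $f_i$ be smooth orientation-preserving embeddings into $\C$ of open sets exhausting a domain $U\subset\C$. If $f_i\to\id$ and the dilatations $\mu_i$ of $f_i$ tend to $0$, both locally uniformly, then $J(f_i)\to1$ and $\log J(f_i)\to0$ in $L^1_\loc(U)$.
\end{lem}

\begin{proof}
For $\chi\in C_c^\infty(U)$ the function $w_i=\chi\cdot(f_i-\id)$ satisfies $\d_{\bar z}w_i=\mu_i\d_zw_i+o(1)$ uniformly. The Calder\'on--Zygmund inequality $\|Dw_i\|_{L^4}\le C\|\d_{\bar z}w_i\|_{L^4}$ gives $\|Dw_i\|_{L^4}\to0$. Hence $J(f_i)\to1$ in $L^2_\loc$. The inverses satisfy the same assumptions, so for a closed disk $B\subset U$ the integrals $\int_BJ(f_i)^{-1}=\int_{f_i(B)}J(f_i^{-1})^2$ are bounded. Now apply the Cauchy--Schwarz inequality to $|\log J|\le|J-1|\,J^{-1/2}$.
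\end{proof}

\begin{lem}\label{lem: regularity}
For a continuous uniformization and $p_i\to p$ the following holds.
\begin{enumerate}
\item $v_i\to v$ in $L^1_\loc$.
\item If $\g$ is infinite or not an integer, then $\psi_i\to\psi$ in $C^{\g+1}$ and $v_i\to v$ in $C^\g$.
\item If $\g=k\ge1$ is an integer, then $\psi_i\to\psi$ in $C^k$ and $v_i\to v$ in $C^{k-1}$. Moreover, $\psi_i$ is bounded in $W^{k+1,5}_\loc$ and $v_i$ is bounded in $W^{k,5}_\loc$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in a conformal chart on $\X$. Note that $e^{-2v_i}h=f_i^*G_i$, where $G_i=\psi^*g_{p_i}\to e^{-2v}h$ in $C^\g$. Comparing area forms gives $e^{-2v_i}=(1+o(1))e^{-2v}J(f_i)$, so Lemma~\ref{lem: jacobian} implies (1).

The components of $\varphi_i=f_i^{-1}$ are $G_i$-harmonic. In other words
\[
\operatorname{div}\big(B_i\nabla(\varphi_i-\id)\big)=\operatorname{div}\big((I-B_i)\nabla\,\id\big),
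\qquad B_i=\sqrt{\det G_i}\;G_i^{-1},
\]
and $B_i\to I$ in $C^\g$. In case (2) the interior Schauder estimates~\cite[Chapter 6 and Theorem 8.32]{GT} give $\varphi_i\to\id$ in $C^{\g+1}$.

In case (3) the same estimates with exponent $k-\frac12$ give $\varphi_i\to\id$ in $C^k$. Differentiating the equation $k-1$ times shows that $\operatorname{tr}(B_iD^2\d^{k-1}\varphi_i)$ is locally bounded uniformly in $i$. So $\varphi_i$ is bounded in $W^{k+1,5}_\loc$ by~\cite[Theorem 9.11]{GT}. The same is true for $f_i$, because $D^{k+1}f_i$ is an affine function of $(D^{k+1}\varphi_i)\circ f_i$ with bounded coefficients. In both cases the claims about $v_i$ follow from $e^{-2v_i}h=f_i^*G_i$.
\end{proof}

\begin{rmk}\label{rmk: discontinuity}
As expected in~\cite{BB}, part (2) fails for integer exponents, even for positively curved planes. Let $k\ge2$, and let $\chi$ be a bump function supported in the open unit disk and equal to $1$ near $0$. Set
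\[
\varphi_\epsilon(z)=z+|\log\epsilon|^{-1}\chi(z)\,z^{k+1}\log(|z|^2+\epsilon^2).
\]
As $\epsilon\to0$, both $\varphi_\epsilon-\id$ and $\d_{\bar z}\varphi_\epsilon$ tend to zero in $C^k$, while $\d_z\varphi_\epsilon$ stays bounded in $C^k$. So $\varphi_\epsilon$ is a diffeomorphism fixing $0,1$ whose dilatation $\mu_\epsilon$ tends to zero in $C^k$. The complete metrics $(1+|z|^2)^{-1/2}|dz+\mu_\epsilon d\bar z|^2$ converge in $C^k$, have positive curvature for small $\epsilon$, and are uniformized by $\varphi_\epsilon$. Yet $\d_z^{k+1}\varphi_\epsilon(0)=-2(k+1)!$.
\end{rmk}

\section{Mollifying in isothermal coordinates}\label{sec: smoothing}

Fix a $C^\g$ continuous family with a continuous uniformization $g_p=e^{-2u_p}h_p$. Let $\rho\ge0$ be a smooth radial function of integral $1$ supported in the open unit disk. For $t\in[0,1]$ define
\[
A^p_tw(x)=\int_{T_xM}w(\exp_x t\xi)\,\rho(\xi)\,d\xi ,
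\]
where $\exp$ and the Euclidean structure on $T_xM$ come from $h_p$. Let $A_t$ be the analogous operator on $\X$, so that $(A_t^pw)\circ\psi=A_t(w\circ\psi)$.

For $t>0$ the operator $A_t$ has a smooth kernel that depends only on $t$ and on the distance between the two points. Hence it commutes with the Laplacian. Also, if $w_i\to w$ in $L^1_\loc$, then $A_tw_i(z)\to A_tw(z)$ smoothly in $(z,t)\in\X\times(0,1]$. Set
\[
\tilde g_{p,t}=e^{-2A^p_tu_p}h_p,\qquad q_{p,t}=e^{2A^p_tu_p}A^p_t(e^{-2u_p}).
\]
Jensen's inequality gives $q_{p,t}\ge1$. The curvature of $e^{-2u}h_p$ is $e^{2u}(\Delta u+\kappa)$, and therefore
\begin{equation}\label{form: curvature}
K(\tilde g_{p,t})=e^{2A^p_tu_p}\,A^p_t\big(K(g_p)\,e^{-2u_p}\big).
\end{equation}
Thus $K(\tilde g_{p,t})$ equals $q_{p,t}$ times a weighted average of $K(g_p)$ over an $h_p$-ball of radius $t$.

\begin{thm}\label{thm: smoothing}
There are metrics $g_{p,t}$, $(p,t)\in P\times[0,1]$, with $g_{p,0}=g_p$ such that
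\begin{enumerate}
\item $g_{p,t}$ is isometric to $\tilde g_{p,t}$;
\item $g_{p,t}$ is $C^\g$ continuous on $P\times[0,1]$, and $C^\infty$ continuous on $P\times(0,1]$;
\item if $(p_i,t_i,y_i)\to(p,0,y)$ and all $g_{p_i}$ have curvature $\ge\l$ on a fixed neighborhood of $y$, then the curvature of $g_{p_i,t_i}$ at $y_i$ is at least $\l-o(1)$.
\end{enumerate}
\end{thm}

Fix a proper embedding $\iota\co M\to\R^N$, and let $\pi$ be the projection of an open tubular neighborhood onto $M$. The isometry in (1) will be built from the maps
\[
F_{p,t}=\pi\circ A^p_t\iota ,
\]
which are defined where $A^p_t\iota$ lies in the domain of $\pi$.

\begin{lem}\label{lem: blowup}
Let $(p_i,t_i,x_i)\to(p,0,x)$ with $t_i>0$. Then $F_i=F_{p_i,t_i}$ is defined near $x_i$ for large $i$, and $F_i(x_i)\to x$. Furthermore, at the points $x_i$
\begin{enumerate}
\item $dF_i$ is invertible for large $i$, and $(dF_i)_*\tilde g_{p_i,t_i}\to g_p(x)$;
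\item the $h_{p_i}$-length of $(dF_i)^{-1}\d_tF_{p_i,t}|_{t=t_i}$ tends to $0$;
\item $q_{p_i,t_i}\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
Pick a convergent sequence $z_i\in\X$ with $\psi_i(z_i)=x_i$. Since $\psi_i\to\psi$ in $C^0$, the $h_{p_i}$-balls of radius $O(t_i)$ about $x_i$ shrink to $x$, which gives the first assertion. For the others it is enough to show that any subsequence has a further subsequence along which they hold.

Use coordinates near $x$ in which $g_p(x)=g_0$. Let $\zeta_i$ be an embedding of the unit disk into $\X$ with $\zeta_i(0)=z_i$ and $\zeta_i^*h=(1+\kappa|w|^2/4)^{-2}g_0$, such that $\psi_i\zeta_i$ preserves orientation near $0$. As $\psi_i=\psi f_i$, there is a fixed disk about $0$ that is embedded into the chart by $\psi_i\zeta_i$ for all large $i$. Define
\[
\Psi_i(w)=\frac{\psi_i\zeta_i(t_iw)-x_i}{a_i},\qquad
\hat v_i(w)=v_i(\zeta_i(t_iw))+\log\frac{a_i}{t_i},
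\]
where $a_i>0$ is chosen so that $|\Psi_i(1)|=1$. Note that $a_i\to0$. Let $G_i(y)$ be the matrix of $g_{p_i}$ at $x_i+a_iy$, and set $\hat h_i=(1+\kappa t_i^2|w|^2/4)^{-2}g_0$. Then
\[
\Psi_i^*G_i=e^{-2\hat v_i}\hat h_i ,
\]
and $G_i\circ\Psi_i\to g_0$ locally uniformly on $\C$. Thus the dilatations of $\Psi_i$ tend to zero, and a subsequence of $\Psi_i$ converges to an injective entire function $\Psi$. By the normalization $\Psi$ is a rotation. Since $e^{-2\hat v_i}=(1+o(1))J(\Psi_i)$, Lemma~\ref{lem: jacobian} applied to $\Psi^{-1}\Psi_i$ shows that $\hat v_i\to0$ and $e^{-2\hat v_i}\to1$ in $L^1_\loc$.

In the coordinate $w$ the operator $A_{st_i}$ becomes the mollifier $\hat A^i_s$ of the metric $\hat h_i$. For $s$ near $1$ its kernel converges smoothly to the Euclidean one. Hence
\[
\hat A^i_1\hat v_i(0)\to0,\qquad \hat A^i_1(e^{-2\hat v_i})(0)\to1 .
\]
This proves (3), because $q$ does not change when a constant is added to $u$.

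The rescaled maps
\[
\iota_i(y)=\frac{\iota(x_i+a_iy)-\iota(x_i)}{a_i},\qquad
\pi_i(Y)=\frac{\pi(\iota(x_i)+a_iY)-x_i}{a_i}
\]
converge smoothly to linear maps whose composite is the identity. In the coordinate $w$ the map $F_{p_i,st_i}$ is $x_i+a_i\hat F_i(w,s)$, where $\hat F_i(\cdot,s)=\pi_i\circ\hat A^i_s(\iota_i\Psi_i)$. The Euclidean mollifier fixes linear maps, so $\hat F_i(w,s)\to\Psi(w)$ smoothly near $(0,1)$. Thus at this point $\d_w\hat F_i\to\Psi$ and $\d_s\hat F_i\to0$, where $\d_w$ is the real differential in $w$. The tensor in (1) is the pushforward of $e^{-2\hat A^i_1\hat v_i(0)}g_0$ by $\d_w\hat F_i$, so it tends to $g_0$. The length in (2) equals $|(\d_w\hat F_i)^{-1}\d_s\hat F_i|$, so it tends to $0$.
\end{proof}

For positive exponents we work in a conformal chart on $\X$, where $h=\nu(z)g_0$. There
\begin{equation}\label{form: average}
A_tV=\int V\circ T_{t\xi}\;\rho(\xi)\,d\xi,\qquad T_\xi(z)=\exp_z\big(\xi/\sqrt{\nu(z)}\big),
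\end{equation}
and $T_{t\xi}-\id=O(t)$ in every $C^j$ norm. Consequently, if $V_i$ converges in some $C^\beta$ to a smooth $V$, and $t_i\to0$, then $A_{t_i}V_i\to V$ in $C^\beta$.

\begin{lem}\label{lem: commutator}
Let $m\ge1$ be an integer and $t_i\to0$. Let $V_i$ be smooth vector-valued functions that are bounded in $W^{m,5}_\loc$ and converge in $C^{m-1}$ to a smooth $V$. Suppose that smooth functions $U_i$ satisfy
\[
U_i-A_{t_i}V_i\to0\ \text{ in }C^m,\qquad U_i-V_i=O(t_i^{3/5})\ \text{ in }C^0;
\]
this holds, e.g., for $U_i=A_{t_i}V_i$. If $\NN$ is smooth near the image of $V$, then $\NN(U_i)-A_{t_i}\NN(V_i)\to0$ in $C^m$.
\end{lem}

\begin{proof}
Put $W_\xi=V_i\circ T_{t_i\xi}$. By Morrey's inequality $V_i$ is locally bounded in $C^{3/5}$, so $W_\xi-V_i=O(t_i^{3/5})$. H\"older's inequality gives
\begin{equation}\label{form: holder}
\int|\d^mW_\xi(z)|\,\rho(\xi)\,d\xi\le C+Ct_i^{-2}\int_{|z'-z|\le Ct_i}|D^mV_i(z')|\,dz'=O(t_i^{-2/5}).
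\end{equation}
Both $U_i$ and $W_\xi$ tend to $V$ in $C^{m-1}$, uniformly in $\xi$, so only derivatives of order $m$ need attention. The difference $\d^m\NN(W)-\NN'(W)\d^mW$ is a continuous function of the $(m-1)$-jet of $W$. Hence, up to $o(1)$, the derivative $\d^m(\NN(U_i)-A_{t_i}\NN(V_i))$ equals
\[
\NN'(U_i)\,\d^m(U_i-A_{t_i}V_i)+\int\big(\NN'(U_i)-\NN'(W_\xi)\big)\,\d^mW_\xi\;\rho(\xi)\,d\xi .
\]
The first term tends to zero, and the second is $O(t_i^{3/5}t_i^{-2/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: smoothing}]
{\it Construction.} Fix $C_0$ such that $|dA_1w|\le C_0\sup|w|$ for all bounded continuous $w$ on $\X$. By Lemma~\ref{lem: blowup} and $(*)$ there is a continuous $\delta\co P\times M\to(0,1]$ with the following property. For $0<t\le\delta(p,x)$ the map $F_{p,t}$ is defined at $x$, moves $x$ by less than $1$ in $\R^N$, has invertible differential at $x$, and satisfies $|(dF_{p,t})^{-1}\d_tF_{p,t}|_{h_p}<1/C_0$ there.

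Let $\tau_p(y)$ be the minimum of $\delta(p,\cdot)$ over the closed unit $h_p$-ball about $y$. Pulling back by $\psi_i\to\psi$ shows that $\tau_p(y)$ is continuous in $(p,y)$. For $t>0$ set
\[
\sigma_{p,t}=A^p_1\big(\min(t,\tau_p)\big),\qquad \Phi_{p,t}(x)=F_{p,\,\sigma_{p,t}(x)}(x).
\]
The function $\sigma=\sigma_{p,t}$ is smooth, $0<\sigma\le\delta(p,\cdot)$, and $|d\sigma|_{h_p}\le C_0$. Therefore
\[
d\Phi_{p,t}=dF\circ\big(I+(dF)^{-1}\d_tF\otimes d\sigma\big)
\]
is invertible. Having bounded displacement in $\R^N$, the map $\Phi_{p,t}$ is proper, and hence it is a covering. Replacing $\sigma$ by $s\sigma$, $s\in[0,1]$, gives a homotopy to the identity, so $\Phi_{p,t}$ is a diffeomorphism. We define
\[
g_{p,t}=(\Phi_{p,t})_*\tilde g_{p,t},
\]
which satisfies (1). In the rest of the proof $(p_i,t_i)\to(p,t)$, where we may assume $t_i>0$. Write $\sigma_i=\sigma_{p_i,t_i}$, $\Phi_i=\Phi_{p_i,t_i}$, and $E_i=\Phi_i\psi_i$. Then
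\begin{equation}\label{form: pullback}
E_i^*g_{p_i,t_i}=e^{-2A_{t_i}v_i}h .
\end{equation}

{\it Continuity at $t>0$.} The functions $\min(t_i,\tau_{p_i})\circ\psi_i$ and $\iota\psi_i$ converge in $C^0$. So $\sigma_i\psi_i\to\sigma_{p,t}\psi$ smoothly, and then $E_i\to\Phi_{p,t}\psi$ smoothly. By Lemma~\ref{lem: regularity}(1) also $A_{t_i}v_i\to A_tv$ smoothly. As $\Phi_{p,t}\psi$ is a surjective local diffeomorphism, (\ref{form: pullback}) implies $g_{p_i,t_i}\to g_{p,t}$ in $C^\infty$.

{\it Continuity in $C^0$ at $t=0$, and part \textup{(3)}.} From now on $t=0$. The unit $h_{p_i}$-neighborhoods of a given compact set stay in a fixed compact set, where $\tau_{p_i}$ has a positive lower bound independent of $i$. Hence on any compact set $\sigma_i=t_i$ and $\Phi_i=F_{p_i,t_i}$ for large $i$.

Let $y_i\to y$. The points $x_i=\Phi_i^{-1}(y_i)$ are bounded in $\R^N$, and by Lemma~\ref{lem: blowup} their only limit point is $y$. Lemma~\ref{lem: blowup}(1) now gives $g_{p_i,t_i}(y_i)\to g_p(y)$, which is $C^0$ convergence. Part (3) follows from (\ref{form: curvature}) and Lemma~\ref{lem: blowup}(3).

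{\it Continuity in $C^\g$ at $t=0$ for $\g>0$.} Use charts on $\X$ and $M$, view metrics as matrix functions, and write $A=A_{t_i}$. Thus $E_i=\pi\circ A(\iota\psi_i)$ for large $i$. Setting $\NN(z,B,c)=e^{-2c}\nu(z)(BB^T)^{-1}$ we have
\[
g_{p_i}\circ\psi_i=\NN(z,D\psi_i,v_i),\qquad
g_{p_i,t_i}\circ E_i=\NN(z,DE_i,Av_i).
\]
It is enough to prove that
\begin{equation}\label{form: goal}
E_i\to\psi\ \text{ in }C^{\max(\g,1)},\qquad g_{p_i,t_i}\circ E_i\to g_p\circ\psi\ \text{ in }C^\g ,
\end{equation}
since one can then compose with local inverses of $E_i$.

If $\g$ is infinite or not an integer, then Lemma~\ref{lem: regularity}(2) gives $E_i\to\psi$ in $C^{\g+1}$ and $Av_i\to v$ in $C^\g$, which implies (\ref{form: goal}).

Let $\g=k\ge1$ be an integer, so that Lemma~\ref{lem: regularity}(3) applies. Use Lemma~\ref{lem: commutator} with $m=k+1$, the functions $\iota\psi_i$, and the nonlinear map $\pi$. It yields $E_i-A\psi_i\to0$ in $C^{k+1}$, and in particular $E_i\to\psi$ in $C^k$. By (\ref{form: average})
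\[
DA\psi_i-AD\psi_i=\int(D\psi_i\circ T_{t_i\xi})\,(DT_{t_i\xi}-I)\,\rho(\xi)\,d\xi ,
\]
which is $O(t_i^{3/5})$ in $C^k$ by (\ref{form: holder}) for $D\psi_i$. Thus $DE_i-AD\psi_i\to0$ in $C^k$. Next, $D(\iota\psi_i)$ is bounded in $C^{3/5}$, so in $C^0$
\[
DE_i=D\pi(A(\iota\psi_i))\,DA(\iota\psi_i)=D\pi(\iota\psi_i)\,D(\iota\psi_i)+O(t_i^{3/5})=D\psi_i+O(t_i^{3/5}).
\]
Hence Lemma~\ref{lem: commutator} applies once more, with $m=k$, $V_i=(z,D\psi_i,v_i)$, and $U_i=(z,DE_i,Av_i)$. It gives
\[
g_{p_i,t_i}\circ E_i-A(g_{p_i}\circ\psi_i)\to0\quad\text{in }C^k .
\]
Since $g_{p_i}\circ\psi_i\to g_p\circ\psi$ in $C^k$, we get (\ref{form: goal}).
\end{proof}

\section{Topological odds and ends}\label{sec: top}

From now on $M$ is a manifold of dimension $n\ge2$. Fix a smooth proper function $\beta\co M\to[0,\infty)$ with minimum $0$. Fix also a smooth nonincreasing $\eta\co\R\to[0,1]$ that equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. For $r\in\R$ set
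\[
M_r=\{\beta\le r\},\qquad \chi_r=\eta(\beta-r).
\]
The symbol $\cong$ means ``is homeomorphic to''.

\begin{lem}\label{lem: hanner}
Let $X$ be separable and metrizable, and let $Y$ be an ANR. Suppose that $a\co X\times(0,1]\to Y$ and $b\co Y\to X$ are continuous, and that $ba$ extends continuously to $X\times[0,1]$ by $(x,0)\mapsto x$. If $a(\cdot,1)$ is null-homotopic, then $X$ is an AR.
\end{lem}

\begin{proof}
Clearly $X$ is contractible. Given an open cover $\mathcal U$ of $X$, use $(*)$ to find a continuous $\delta\co X\to(0,1]$ such that each path $ba(\{x\}\times[0,\delta(x)])$ lies in a member of $\mathcal U$. Thus the identity is $\mathcal U$-homotopic to a map that factors through an ANR. By Hanner's theorem~\cite[Theorem 7.2]{Han} a space with this property for all $\mathcal U$ is an ANR.
\end{proof}

\begin{lem}\label{lem: split}
If $X\subset\RR^\g(M)$ is invariant under diffeomorphisms, then $X\cong X\times\Omega_\g$.
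\end{lem}

\begin{proof}
Let $H$ be the space of smooth functions of mean zero on $S^1=\R/\mathbb Z$, with the $C^\g$ topology. Identify an open subset of $M$ with $S^1\times\R^{n-1}$, and fix a compactly supported smooth $\chi\co\R^{n-1}\to[0,1]$ with $\chi(0)=1$. For $w\in H$ set
\[
\theta_w(x)=\frac{\int_0^xe^w}{\int_0^1e^w},\qquad
\Theta_w(x,y)=\big((1-\chi(y))\,x+\chi(y)\,\theta_w(x),\ y\big).
\]
Extended by the identity, $\Theta_w$ is a diffeomorphism of $M$ that depends continuously on $w$ in the $C^{\g+1}$ topology.

For a metric $g$ let $w(g)\in H$ be the restriction of $\log|\d_x|_g$ to $S^1\times\{0\}$, minus its mean. By the chain rule $w(\Theta_w^*g)=w$ if and only if $w(g)=0$. So $(w,g)\mapsto\Theta_w^*g$ is a homeomorphism of $H\times\{g\in X: w(g)=0\}$ onto $X$, with inverse $g\mapsto(w(g),(\Theta_{w(g)})_*g)$.

Doing this in two disjoint open sets shows that $H\times H$ is a factor of $X$. Since $\R$ is a factor of $H$, the space $H\times\R\cong\RR^\g(S^1)$ is a factor of $X$. By~\cite[Theorem 1.1]{BB}, quoted in the introduction, this factor is homeomorphic to $\Omega_\g$. Finally, $\Omega_\g\cong\Omega_\g\times\Omega_\g$.
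\end{proof}

\begin{prop}\label{prop: recognition}
Let $X$ be $\RR^\g_{\ge\l}(M)$ or $\RR^\g_{>\l}(M)$. If $X$ is an AR, then $X\cong\Omega_\g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: split} we have to show that $X\times\Omega_\g\cong\Omega_\g$. Toru\'nczyk~\cite{Tor} proved that $Z\times\ell^2\cong\ell^2$ for every Polish AR $Z$. This settles the case $\g=\infty$, where $X$ is a $G_\delta$ subset of $\RR^\infty(M)\cong\ell^2$.

Let $\g<\infty$, and let $\mathcal M_2$ be the class of spaces homeomorphic to $F_{\sigma\delta}$ subsets of metrizable compacta. For positive integers $m,l$ consider the metrics in $\RR^\g(M)$ whose $C^3$ norm on $M_{m+1}$ is at most $l$ and whose curvature on $M_m$ is $\ge\l$, or $\ge\l+1/l$ in the strict case. Let $Z_{m,l}$ be the closure of this set in $\RR^\g(M)$. By the Arzel\`a--Ascoli theorem the curvature inequality persists in $Z_{m,l}$. Hence $X=\bigcap_m\bigcup_lZ_{m,l}$. As $\RR^\g(M)\cong\Sigma^\omega$ is in $\mathcal M_2$, so is $X$.

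That $X\times\Sigma^\omega\cong\Sigma^\omega$ for any AR $X$ in $\mathcal M_2$ is a standard consequence of the theory of absorbing sets; we recall why, in the terminology of~\cite{BM, BRZ}, which is surveyed in~\cite[Section 3]{BB}. An AR in $\mathcal M_2$ is homeomorphic to $\Sigma^\omega$ if and only if it
\begin{itemize}
\item is a countable union of $Z$-sets,
\item embeds into $\ell^2$ as a homotopy dense subset, and
\item is strongly $\mathcal M_2$-universal.
\end{itemize}
The first property passes from $\Sigma^\omega$ to $X\times\Sigma^\omega$. So does the second, because $X$ is homotopy dense in some Polish AR $Z$~\cite[Section 1.2]{BRZ}, and $Z\times\ell^2\cong\ell^2$. In particular all $Z$-sets in $X\times\Sigma^\omega$ are strong. Under this condition the product of an ANR and a strongly $\mathcal M_2$-universal ANR is strongly $\mathcal M_2$-universal~\cite[Section 2]{BM}.
\end{proof}

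\section{Negative bounds and complete metrics}\label{sec: negative}

In this section $\l<0$. Let $\GG$ be the space of all metrics on $M$, complete or not, with the $C^\infty$ topology. It is a convex subset of a Fr\'echet space, and hence an AR. Fix a complete metric $g_*$ of bounded curvature, which exists by~\cite{Gre}. Rescaling it shows that $\RR^\g_{>\l}(M)$ is nonempty.

For $g\in\GG$ and a smooth function $w$ consider the function
\[
N_g(w)=(\sec_g)^-+2(\nabla^2w)^-+|dw|^2 .
\]
Here $(\cdot)^-\ge0$ denotes the negative part of the least sectional curvature, or of the least eigenvalue, at the given point. A {\it cutoff\,} for $(g,r)\in\GG\times\R$ is a compactly supported smooth $w\co M\to[0,1]$ such that $w=1$ near $M_r$ and $N_g(w)<|\l|$ on $\supp w$. Let $Y$ be the set of pairs that have a cutoff.

A cutoff for $(g,r)$ also serves for all nearby pairs. Hence $Y$ is open in $\GG\times\R$, and so it is an ANR. Decreasing $r$ does not lead out of $Y$. Moreover, $Y$ contains the convex set $\GG\times\{-1\}$, for which $w=0$ is a cutoff.

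\begin{lem}\label{lem: extension}
There is a continuous map $b\co Y\to\RR^\infty_{>\l}(M)$ such that $b(g,r)=g$ on $M_r$.
\end{lem}

\begin{proof}
At each point $N_g(w)$ is convex in $w$, and $N_g(0)\le N_g(w)$. It follows that the cutoffs for a given pair form a convex set. A partition of unity on $Y$ then yields a cutoff $w_y$ that depends continuously on $y=(g,r)$, and a continuous function $R(y)$ with $\supp w_y\subset M_{R(y)}$.

The metric $\bar g=\chi_{R(y)}g+(1-\chi_{R(y)})g_*$ is complete, and $\sup|\sec_{\bar g}|$ is locally bounded in $y$. Choose a continuous $\epsilon\co Y\to(0,1)$ with $\epsilon^2\sup|\sec_{\bar g}|<|\l|$, and set
\[
W=\epsilon+(1-\epsilon)w_y,\qquad b(y)=W^{-2}\bar g .
\]
This metric equals $g$ on $M_r$, and it is complete because $W\le1$. Its curvature on a plane $\Pi$ is
\[
W^2\sec_{\bar g}(\Pi)+W\operatorname{tr}_\Pi\nabla^2W-|dW|^2 .
\]
On $\supp w_y$ this is at least $-N_g(w_y)>\l$. Elsewhere it equals $\epsilon^2\sec_{\bar g}(\Pi)>\l$.
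\end{proof}

\begin{lem}\label{lem: cutoff}
There is a constant $C=C(\l)$ with the following property. Let $\l'\in(\l,0)$, $r\ge0$, and $L(\l')=4+C/(\l'-\l)$. If the closed $L(\l')$-neighborhood of $M_r$ in $(M,g)$ is compact and has curvature $\ge\l'$, then $(g,r)\in Y$.
\end{lem}

\begin{proof}
Let $L=L(\l')$, and let $d$ be the distance to $M_r$. By Hessian comparison, on $\{1<d<L\}$ the Hessian of $d$ is bounded above, in the barrier sense, by a constant depending only on $\l$. Hence $\eta(d/L)$ is $C_1/L$-Lipschitz, and its Hessian is $\ge-C_1/L$ in the barrier sense, where $C_1=C_1(\l)$. Smoothing by Riemannian convolution preserves both bounds up to an arbitrarily small error~\cite{GW}. It produces a smooth $w\co M\to[0,1]$ that is supported in $\{d<L\}$ and equals $1$ near $M_r$. On its support $N_g(w)\le|\l'|+C/L<|\l|$ for a suitable $C=C(\l)$.
\end{proof}

For $\g\ge1$ ordinary mollification almost preserves lower curvature bounds in any dimension. This observation is familiar in low regularity geometry, cf.~\cite{Gra}.

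\begin{lem}\label{lem: C1}
Let $g_p$, $p\in P$, be a $C^\g$ continuous family of metrics on $M$ with $\g\ge1$. Then there are metrics $g_{p,t}$ with $g_{p,0}=g_p$ that satisfy parts \textup{(2)} and \textup{(3)} of Theorem~\textup{\ref{thm: smoothing}}.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $\phi_j$ with compact supports in charts whose images are all of $\R^n$. Let $S^j_t$ be the componentwise convolution in the $j$th chart with a nonnegative mollifier of scale $t$. Then $g_{p,t}=\sum_j\phi_jS_t^jg_p$ satisfies (2).

In coordinates the $(0,4)$ curvature tensor $\operatorname{Rm}(g)$ is a constant coefficient linear expression in $\d^2g$, plus a continuous function of $(g,\d g)$. In the setting of (3) all the metrics $S^j_{t_i}g_{p_i}$ converge to $g_p$ in $C^1$. Since $\sum\phi_j=1$, it follows that locally uniformly
\begin{align*}
\operatorname{Rm}(g_{p_i,t_i})&=\sum\phi_j\operatorname{Rm}(S^j_{t_i}g_{p_i})+o(1)\\
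&=\sum\phi_j\,S^j_{t_i}\operatorname{Rm}(g_{p_i})+o(1).
\end{align*}
To obtain (3), mollify the inequality $\operatorname{Rm}(g_{p_i})(\xi,\xi',\xi',\xi)\ge\l|\xi\wedge\xi'|^2_{g_{p_i}}$ for vector fields $\xi,\xi'$ that are constant in the $j$th chart.
\end{proof}

\section{Spaces of metrics as absolute retracts}\label{sec: proofs}

Let $X^\g$ stand for $\RR^\g_{\ge\l}(M)$ or $\RR^\g_{>\l}(M)$, and suppose that it is nonempty. By Proposition~\ref{prop: recognition} it remains to show that $X^\g$ is an AR.

\begin{proof}[Proof of Theorem~\ref{thm: plane}, and of Theorem~\ref{thm: surfaces} for $\l\ge0$]
By the theorems of Gauss--Bonnet, Myers, and Cohn-Vossen there are three cases:
\begin{itemize}
\item[(i)] $M=\R^2$ and $\l=0$;
\item[(ii)] $M$ is $S^2$ or $RP^2$;
\item[(iii)] $M$ is a torus, a Klein bottle, a cylinder, or a M\"obius band, and $X^\g$ is the set of all complete flat metrics on $M$.
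\end{itemize}

We first check that $X^\infty$ is an AR. In (i) and (ii) it is homeomorphic to $\ell^2$ by~\cite{BH, BB}. In (iii) fix $g_*\in X^\infty$, and let $P\subset\GG\times[0,1]$ be the union of $\GG\times(0,1]$ and $X^\infty\times\{0\}$. Consider the $C^\infty$ continuous family
\[
g_{(g,s)}=\chi_{1/s}\,g+(1-\chi_{1/s})\,g_*\quad\text{for }s>0,\qquad g_{(g,0)}=g .
\]
Each of these metrics is bilipschitz to a complete flat one, so Lemma~\ref{lem: unif}(a) applies. By Lemma~\ref{lem: regularity}(2) the map $p\mapsto h_p$ from $P$ to $X^\infty$ is continuous, and $h_{(g,0)}=g$. Now apply Lemma~\ref{lem: hanner} to the convex set $\GG\times(0,1]$, with $a$ the inclusion and $b(p)=h_p$.

Next take $P=X^\g$ with its tautological family. It has a continuous uniformization by Lemma~\ref{lem: unif}; in case (i) this uses~\cite{BF}. We claim that the metrics $g_{p,t}$ of Theorem~\ref{thm: smoothing} lie in $X^\g$. Since $q_{p,t}\ge1$ and $\l\ge0$, formula (\ref{form: curvature}) shows that the curvature bound, strict or not, is preserved. Completeness is automatic in (ii). In (iii) it holds because $u_p=0$. In (i) identify $(M,h_p)$ with $\C$. By the maximum principle
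\[
\max_{|z|=r}A_tu_p\le\max_{|z|=r+1}u_p ,
\]
so completeness follows from (\ref{form: complete}). This proves the claim.

Thus $a(p,t)=g_{p,t}$ is a continuous map of $X^\g\times(0,1]$ to the AR $X^\infty$. Lemma~\ref{lem: hanner}, with $b\co X^\infty\to X^\g$ the identity map, shows that $X^\g$ is an AR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: negative}, and of Theorem~\ref{thm: surfaces} for $\l<0$]
We use the notation of Section~\ref{sec: negative}. Let $P=X^\g\times(0,1]$. For $p=(g,s)$ put
\[
\l_s=\frac{1+s}{1+2s}\,\l,\qquad L_s=L(\l_s).
\]
Since $g$ is complete, the $g$-distance from $M_{1/s}$ to $M\smallsetminus M_R$ exceeds $2L_s$ for large $R$; the distance to the empty set is infinite. This distance depends only on $g|_{M_R}$, so $R$ can be chosen locally uniformly in $p$. Hence we may take $R$ to be a continuous function $R(p)\ge1/s$. Set
\[
g_p=\chi_{R(p)}\,g+(1-\chi_{R(p)})\,g_* .
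\]
If $M$ is a surface, let $g_{p,t}$ be given by Lemma~\ref{lem: unif}(b) and Theorem~\ref{thm: smoothing}. Otherwise $\g\ge1$, and we use Lemma~\ref{lem: C1}.

Note that $g_p=g$ on $M_{R(p)+1/3}$. Fix a distance function for the $C^\g$ topology on the set of all metrics. By properties (2), (3) of the smoothing and by $(*)$ there is a continuous $t\co P\to(0,1]$ such that $g'_p=g_{p,t(p)}$ is within distance $s$ of $g_p$, and
\[
g'_p\ge g/4,\qquad \sec(g'_p)\ge(1+s)\l\qquad\text{on }M_{R(p)} .
\]
The metric $(1+2s)g'_p$ has curvature $\ge\l_s$ on $M_{R(p)}$, and this compact set contains the closed $L_s$-neighborhood of $M_{1/s}$ in that metric. By Lemma~\ref{lem: cutoff} we get a continuous map
\[
a\co X^\g\times(0,1]\to Y,\qquad a(g,s)=\big((1+2s)\,g'_p,\ 1/s\big).
\]
Let $b$ be the map of Lemma~\ref{lem: extension}, viewed as a map to $X^\g$. Then $ba(g,s)=(1+2s)g'_p$ on $M_{1/s}$. Therefore $ba(g_i,s_i)\to g$ in $C^\g$ whenever $(g_i,s_i)\to(g,0)$. Decreasing the second coordinate from $1$ to $-1$ deforms $a(\cdot,1)$ within $Y$ into the convex set $\GG\times\{-1\}$, so $a(\cdot,1)$ is null-homotopic. By Lemma~\ref{lem: hanner} the space $X^\g$ is an AR.
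\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: complement}]
Since $\ell^2$ is a Polish AR, the facts recalled in the proof of Proposition~\ref{prop: recognition} let us identify our space with $\Omega_\g\times\ell^2$. A $\sigma$-compact subset $S$ projects to a $\sigma$-compact subset of $\ell^2$, and the complement of the latter is homotopy dense in $\ell^2$~\cite[Section 1.4]{BRZ}. Hence the complement of $S$ is homotopy dense in an AR, and so it is an AR.
\end{proof}

\end{document}
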